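\documentclass{article}

\usepackage{amssymb, amsmath, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{exm}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CP}{\mathsf{C}_{=}\mathsf{P}}
\newcommand{\GapP}{\mathsf{GapP}}
\newcommand{\PH}{\mathsf{PH}}
\DeclareMathOperator{\Ehr}{Ehr}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\age}{age}

\begin{document}

\title{The Complexity of Period Collapse and of Ehrhart Equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A rational polytope exhibits period collapse if the minimum period of its Ehrhart quasi-polynomial is smaller than its denominator. In fixed dimension this can be tested in polynomial time. We show that, for polytopes of arbitrary dimension given by their vertices, the problem is complete for the exact counting class $\CP$. It therefore lies outside the polynomial hierarchy, unless the hierarchy collapses. This holds for every fixed denominator $D\ge2$, and for simplices with just one non-integral vertex. We also show that it is $\CP$-complete to decide whether two polytopes have the same Ehrhart function, even for empty lattice simplices with coordinates in $\{0,1,2\}$. As a consequence, deciding whether two lattice polytopes are $\mathrm{GL}_d(\Z)$-equidecomposable is $\CP$-complete.
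\end{abstract}

\section{Introduction}

Let $P\subset\R^d$ be a polytope with rational vertices. Its \emph{denominator} is the least integer $D\ge1$ for which all vertices of $DP$ lie in $\Z^d$, and $P$ is a \emph{lattice polytope} if $D=1$. We write
\[
i_P(n)=\#(nP\cap\Z^d),\qquad \Ehr_P(t)=\sum_{n\ge0}i_P(n)t^n.
\]
By Ehrhart's theorem, $i_P$ is a quasi-polynomial of degree at most $d$. Two polytopes are \emph{Ehrhart equivalent} if they have the same function $i_P$. We will use three standard facts, for which see \cite[Chapter 4]{stanley}.
\begin{enumerate}
\item There is a unique expansion $i_P(n)=\sum_\zeta c_\zeta(n)\zeta^n$, where $\zeta$ runs over the poles of $\Ehr_P$ and each $c_\zeta$ is a nonzero polynomial of degree at most $d$. The poles are roots of unity. The minimum period of $i_P$ is the least $s\ge1$ such that $\zeta^s=1$ for every pole $\zeta$.
\item For each pole $\zeta$ there is a vertex of $P$ whose denominator $q$ satisfies $\zeta^q=1$.
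\item If $Q\subset\R^d$ is a lattice simplex with affinely independent vertices $v_0,\dots,v_d$, then $\Ehr_Q(t)=h^*_Q(t)/(1-t)^{d+1}$. Here $h^*_Q(t)$ is the sum of $t^{\lambda_0+\dots+\lambda_d}$ over all $\lambda\in[0,1)^{d+1}$ with $\sum_i\lambda_i(v_i,1)\in\Z^{d+1}$.
\end{enumerate}

The minimum period divides $D$, and one speaks of \emph{period collapse} when it is less than $D$. The standard example, due to Stanley \cite[Section 4.6]{stanley}, is a pyramid of height $1/2$ over the unit square. Its Ehrhart series is $(1+t)/\big((1-t)^3(1-t^2)\big)$. The pole at $-1$ cancels, so $i_P$ is a polynomial although $D=2$.

Haase and McAllister \cite{hm} proposed to explain such coincidences by cutting and pasting. Two polytopes are \emph{equidecomposable} if one can be partitioned into finitely many relatively open rational simplices which, after each is moved by an element of $\mathrm{GL}_d(\Z)\ltimes\Z^d$, partition the other. They asked whether Ehrhart equivalent polytopes are equidecomposable. Liu, Tang and Tao \cite[Theorem 1.2]{ltt} have recently proved that two lattice polytopes in $\R^d$ are Ehrhart equivalent if and only if they are equidecomposable.

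The algorithmic side is well understood when $d$ is fixed. Barvinok \cite{barvinok} computes $i_P(n)$ in polynomial time, Woods \cite{woods} decides in polynomial time whether a given integer is a period, and a recent preprint \cite{minperiod} finds the minimum period in polynomial time. These results leave the case of varying dimension open. How hard is it to recognize period collapse in general? How hard is it to recognize Ehrhart equivalence? Does either phenomenon always have a short certificate, such as a dissection into few pieces? Computing Ehrhart functions is known to be hard, since even computing volumes is \cite{df}. But this does not decide the matter, because here we must control every coefficient of a polynomial at once, or every contribution to a pole. We know of no earlier determination of the complexity of these problems, and we give one in this paper.

In Section \ref{upper}, we show (Theorem \ref{member}) that the problems belong to the class $\CP$, defined below. In Section \ref{equivalence}, we prove (Theorem \ref{equiv}) that Ehrhart equivalence is $\CP$-complete, already for very special simplices. We deduce (Theorem \ref{dissect}) that equidecomposability is $\CP$-complete, and that short dissections cannot always exist unless the polynomial hierarchy $\PH$ collapses. Finally, in Section \ref{collapse} (Theorems \ref{period} and \ref{complete}), we prove that period collapse is $\CP$-complete for every fixed denominator $D\ge2$. In fact, for each proper divisor $s$ of $D$, it is $\CP$-hard to tell minimum period $s$ from minimum period $D$.

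We now recall the complexity theory that we need. A function is in $\GapP$ if it is the difference of two functions in $\#\mathsf P$. The class $\CP$, introduced by Wagner \cite{wagner}, consists of the languages $\{x: g(x)=0\}$ with $g\in\GapP$. It contains $\mathsf{coNP}$. The class $\GapP$ contains all integer functions computable in polynomial time, and it is closed under subtraction, under sums indexed by all strings of a polynomial length, and under products of polynomially many values \cite{ffk}. A Boolean circuit is \emph{balanced} if it accepts exactly half of its inputs, and deciding this is $\CP$-complete \cite{wagner, ffk}. Completeness always refers to polynomial-time many-one reductions. Since $\PH\subseteq\mathsf P^{\mathsf{PP}}\subseteq\mathsf{NP}^{\CP}$ by theorems of Toda \cite{toda} and Tor\'an \cite{toran}, no $\CP$-complete problem lies in $\PH$ unless $\PH$ collapses. Chan and Pak \cite{cp} apply this principle to many other coincidences between counting functions, and we follow their point of view. Our constructions are also related to Vyalyi's work \cite{vyalyi} on the hardness of evaluating weight enumerators of codes.

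\section{The Upper Bound}\label{upper}

We begin with membership in $\CP$. A polytope may be given by rational inequalities or as the convex hull of a list of rational points, and integers are written in binary. For simplices the two descriptions are interchangeable in polynomial time. In general, a polytope given by inequalities may have exponentially many vertices, and its denominator may have exponentially many digits. We therefore cannot simply inspect one full period.

\begin{thm}\label{member}
The following problems are in $\CP$.
\begin{enumerate}
\item Given rational polytopes $P,Q\subset\R^d$, decide whether $i_P=i_Q$.
\item Given a rational polytope $P$ and an integer $s\ge1$, decide whether $s$ is a period of $i_P$. For $s=1$, this asks whether $i_P$ is a polynomial.
\item Given a rational polytope $P$ as a convex hull of points, decide whether $P$ exhibits period collapse.
\end{enumerate}
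\end{thm}

\begin{proof}
By Cramer's rule, we can compute a number $M$, with polynomially many digits, that bounds the denominators of the individual vertices and the absolute values of their coordinates. Membership in $nP$ can be tested in polynomial time \cite{schrijver}. Hence $(P,n)\mapsto i_P(n)$ is in $\#\mathsf P$.

There are at most $M^2$ roots of unity of order at most $M$. By facts (1) and (2), every linear combination of shifts of $i_P$ and $i_Q$ satisfies a linear recurrence, of order at most $R=(d+1)M^2$, whose characteristic roots are among these. Such a combination vanishes identically as soon as it vanishes at $n=1,\dots,R$. Thus $i_P=i_Q$ if and only if
\[
\sum_{n=1}^{R}\big(i_P(n)-i_Q(n)\big)^2=0.
\]
The left side is a $\GapP$ function of the input, which settles the first problem.

Next let $T$ be the shift operator $n\mapsto n+1$. Consider the space of sequences $c(n)\zeta^n$ with $\deg c\le d$. The operator $(1-T^s)^{d+1}$ is zero on this space if $\zeta^s=1$, and is invertible on it otherwise. So $s$ is a period of $i_P$ if and only if the $\GapP$ function
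\[
E(P,s)=\sum_{n=1}^{R}\Bigg(\sum_{j=0}^{d+1}(-1)^j\binom{d+1}{j}\,i_P(n+js)\Bigg)^2
\]
vanishes. This settles the second problem.

Now suppose that $P$ is given as a convex hull. Linear programming identifies the vertices, so we can compute $D$. Period collapse occurs if and only if $\prod_p E(P,D/p)=0$, where $p$ runs over the prime divisors of $D$. We do not need to factor $D$. Fix an encoding of lists of integers by strings of a suitable polynomial length, with one string for each list. Exactly one string encodes the increasing list of prime divisors of $D$, and it can be recognized in polynomial time \cite{aks}. Sum over all strings, taking the above product for the correct string and $0$ for the others. The result is a $\GapP$ function that vanishes exactly when period collapse occurs.
\end{proof}

\section{Ehrhart Equivalence}\label{equivalence}

Both of our reductions start from the same algebraic problem. By a \emph{cubic} we mean a function $f\colon\F_2^N\to\F_2$ presented as
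\[
f(u)=\sum_{j=1}^m\mu_j(u),\qquad \mu_j(u)=u_{j_1}u_{j_2}u_{j_3},
\]
in which $m\ge1$ and every variable occurs. The three indices of a monomial need not be distinct, so monomials of degree one and two are allowed. Put
\[
\gap(f)=\sum_{u\in\F_2^N}(-1)^{f(u)}.
\]
The following lemma is known (see \cite{ek, dhkl}). We include the proof because we want the size bound.

\begin{lem}\label{cubic}
From a circuit with $g\ge1$ NAND gates one can compute, in polynomial time, a cubic $f$ with $3g+1$ monomials such that $\gap(f)=0$ if and only if the circuit is balanced. In particular, it is $\CP$-hard to decide whether $\gap(f)=0$.
\end{lem}

\begin{proof}
Take one variable for each input of the circuit, and two variables $w_i,r_i$ for the $i$th gate. Let $a_i$ and $b_i$ be the variables of the inputs or gates feeding the $i$th gate, and let the last gate be the output. Set
\[
f=w_g+\sum_{i=1}^g r_i(w_i+1+a_ib_i).
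\]
Summing $(-1)^f$ over the $r_i$ leaves only the assignments in which every $w_i$ is computed correctly. So $\gap(f)$ is $2^g$ times the number of rejected inputs minus the number of accepted inputs. Deleting any variables that do not occur divides this by a power of $2$.
\end{proof}

We will build simplices from finite abelian groups. This correspondence is also known, as is its connection with linear codes; see Batyrev and Hofscheier \cite{bh}. Let $A$ be a finite abelian group, given as a product of cyclic groups. Call a list $\chi_0,\dots,\chi_d$ of homomorphisms $A\to\R/\Z$ \emph{admissible} if its sum is zero and the intersection of the kernels is trivial. For $a\in A$, define the integer
\[
\age(a)=\sum_{i=0}^d\{\chi_i(a)\},
\]
where $\{x\}$ is the representative of $x$ in $[0,1)$.

\begin{lem}\label{simplex}
Given an admissible list and an integer $e\ge1$ with $eA=0$, one can compute in polynomial time a full-dimensional lattice simplex $Q\subset\R^d$, with a vertex at the origin and all vertex coordinates in $\{0,1,\dots,e\}$, such that
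\[
h^*_Q(t)=\sum_{a\in A}t^{\age(a)}.
\]
\end{lem}

\begin{proof}
Let $L=\{y\in\Z^d:\sum_{i=1}^d y_i\chi_i=0\}$. This lattice is defined by linear congruences, so we can compute a matrix $B$ in Hermite normal form whose rows are a basis of $L$ \cite{schrijver}. Since $L\supseteq e\Z^d$, the diagonal entries of $B$ divide $e$, and so all entries lie in $\{0,\dots,e\}$. Let $v_1,\dots,v_d$ be the columns of $B$, let $v_0=0$, and let $Q$ be the convex hull of these points.

Write $\lambda'=(\lambda_1,\dots,\lambda_d)$. Then $\sum_i\lambda_i(v_i,1)$ is integral if and only if $B\lambda'\in\Z^d$ and $\sum_i\lambda_i\in\Z$. The first condition says that the class of $\lambda'$ in $(\R/\Z)^d$ annihilates $L$. By duality, this means that $\lambda'\equiv(\chi_1(a),\dots,\chi_d(a))$ for some $a\in A$. This $a$ is unique because the list is admissible. The second condition then says that $\lambda_0\equiv\chi_0(a)$. The formula follows from fact (3).
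\end{proof}

We write $[\,\cdot\,]$ for the indicator of a statement, and abbreviate $[\beta\ne0]$ to $[\beta]$ when $\beta\in\F_2$. By \emph{the pair of $\chi$} we mean the two entries $\chi,-\chi$ in a list. They have sum zero, and together they contribute $[\chi(a)\ne0]$ to the age. For an $\F_2$-valued linear form $\ell$, the pair of $\ell$ means the pair of $\ell/2$, and it contributes $[\ell(a)]$.

A lattice simplex is \emph{empty} if its only lattice points are its vertices. This holds exactly when $h^*$ has no linear term.

\begin{thm}\label{equiv}
From a cubic $f$ with $m$ monomials one can compute, in polynomial time, two empty lattice simplices $Q_0,Q_1\subset\R^{20m+1}$, with vertex coordinates in $\{0,1,2\}$, such that
\[
h^*_{Q_0}(t)-h^*_{Q_1}(t)=\gap(f)\,t^{3m}(1-t)(1-t^4)^m.
\]
Consequently Ehrhart equivalence is $\CP$-complete, both for such simplices and for arbitrary rational polytopes.
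\end{thm}

\begin{proof}
Let $A=\F_2^N\times\F_2^m\times\F_2$, with elements $(u,y,z)$. To the monomial $\mu_j$ we attach ten linear forms on $A$. Three of them are copies of $y_j$, and the other seven are
\[
y_j+\sum_{i\in S}u_{j_i}+(|S|+1)z,\qquad \emptyset\ne S\subseteq\{1,2,3\}.
\]
(Expressing a cubic monomial through seven partial sums is a device familiar from quantum circuits; see \cite{am}.) Let $G(u,y,z)$ be the number of these $10m$ forms that take the value $1$, and put $\sigma=y_1+\dots+y_m\in\F_2$.

First we evaluate $G$ when $z=1$. Summing $(-1)^\ell$ over the ten forms $\ell$ attached to $\mu_j$ gives
\[
(-1)^{y_j}\Big(4-\prod_{i=1}^3\big(1-(-1)^{u_{j_i}}\big)\Big)=4(-1)^{y_j+\mu_j(u)}.
\]
Put $\beta_j=y_j+\mu_j(u)$. Then exactly $3+4[\beta_j]$ of the ten forms equal $1$. For fixed $u$, the map $y\mapsto\beta$ is a bijection of $\F_2^m$, and $\sigma=f(u)+\sum_j\beta_j$. Therefore
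\begin{equation}\label{key}
\begin{split}
\sum_{u,y}(-1)^{\sigma}\,t^{G(u,y,1)}
&=\sum_u(-1)^{f(u)}\prod_{j=1}^m\ \sum_{\beta_j\in\F_2}(-1)^{\beta_j}t^{3+4[\beta_j]}\\
&=\gap(f)\,t^{3m}(1-t^4)^m.
\end{split}
\end{equation}

Next we check that $G\ge3$ at every nonzero element of $A$. This is clear if some $y_j=1$, and we have just seen it if $z=1$. If $y=0$, $z=0$ and $u\ne0$, choose a monomial containing a nonzero variable. Four of its seven partial sums equal $1$. In particular, the $10m$ forms have no common kernel.

For $\varepsilon\in\{0,1\}$, take the pairs of the $10m$ forms together with the pair of $\sigma+\varepsilon z$. This is an admissible list of length $20m+2$, with
\[
\age(u,y,z)=G(u,y,z)+[\sigma+\varepsilon z].
\]
Let $Q_\varepsilon$ be the simplex given by Lemma \ref{simplex} with $e=2$. It is empty, since no element has age $1$. We have not determined the contribution to $h^*_{Q_\varepsilon}$ of the elements with $z=0$, but it does not depend on $\varepsilon$, so it cancels in the difference. Hence
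\[
h^*_{Q_0}(t)-h^*_{Q_1}(t)=\sum_{u,y}t^{G(u,y,1)}\big(t^{[\sigma]}-t^{[\sigma+1]}\big)=(1-t)\sum_{u,y}(-1)^\sigma t^{G(u,y,1)},
\]
and \eqref{key} gives the stated formula.

The two simplices have the same dimension, so they are Ehrhart equivalent if and only if $\gap(f)=0$. Completeness now follows from Lemma \ref{cubic} and Theorem \ref{member}.
\end{proof}

Although Ehrhart equivalent lattice polytopes can always be dissected into one another, the next theorem shows that we should not expect the dissection to be short.

\begin{thm}\label{dissect}
Deciding whether two lattice polytopes in $\R^d$ are equidecomposable is $\CP$-complete. Moreover, each of the following statements implies that $\PH$ collapses.
\begin{enumerate}
\item Any two Ehrhart equivalent lattice simplices in $\R^d$ have an equidecomposition whose total bit size is polynomial in the size of the input.
\item For any two Ehrhart equivalent lattice simplices $P,Q\subset\R^d$ and each $n=1,\dots,d+1$, some bijection $nP\cap\Z^d\to nQ\cap\Z^d$ is computed by a Boolean circuit of size polynomial in the size of the input.
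\end{enumerate}
\end{thm}

\begin{proof}
The first assertion follows from Theorem \ref{equiv} and the theorem of Liu, Tang and Tao stated in the introduction.

Statement 1 implies statement 2. Given $x\in nP\cap\Z^d$, find the piece containing $x/n$. If that piece is moved by $v\mapsto Uv+b$, output $Ux+nb$.

Now assume statement 2. Two polynomials of degree at most $d$ agree if they agree at $1,\dots,d+1$. So $P$ and $Q$ are Ehrhart equivalent if and only if there exist $d+1$ circuits of polynomial size that compute bijections as above. Being such a bijection is a $\Pi_2^p$ condition, so Ehrhart equivalence of lattice simplices is in $\Sigma_3^p$. By Theorem \ref{equiv} we get $\CP\subseteq\PH$, and $\PH$ collapses.
\end{proof}

\section{Period Collapse}\label{collapse}

To pass from equivalence to period collapse, we must make the cancellation happen inside a single polytope, and at a root of unity of our choice.

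\begin{thm}\label{period}
Fix $D\ge2$ and a divisor $s<D$ of $D$. From a cubic $f$ with $m$ monomials one can compute, in polynomial time, a rational simplex $P$ of dimension $O(m)$ with the following properties.
\begin{enumerate}
\item One vertex of $P$ is $(0,\dots,0,1/D)$, and all other vertices have coordinates in $\{0,1,\dots,2D\}$. In particular, $P$ has denominator $D$.
\item The minimum period of $i_P$ is $s$ if $\gap(f)=0$, and is $D$ otherwise.
\end{enumerate}
\end{thm}

\begin{proof}
Choose a prime $p$ dividing $D/s$. The main step is to construct a group $A$ with $2pA=0$, and an admissible list on $A$ of length $O(m)$, whose polynomial $H(t)=\sum_{a\in A}t^{\age(a)}$ satisfies
\begin{equation}\label{root}
H(\omega)=0\iff\gap(f)=0
\end{equation}
for each primitive $p$th root of unity $\omega$.

We first treat the case $p=2$. Let $A=(\Z/4)^N$, with elements $x$. For each $j$ and each nonempty $S\subseteq\{1,2,3\}$, take the pair of $\frac14\sum_{i\in S}x_{j_i}$. This list is admissible, since every variable occurs in $f$.

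For an integer $a\ge0$, the number $\binom{a+3}{3}$ is odd exactly when $4\mid a$. So $[4\nmid a]\equiv\phi(a)\pmod 2$, where $\phi(a)=\binom{a+3}{3}-1$. As $\phi$ is a cubic polynomial with leading coefficient $1/6$, its third mixed difference is
\[
\sum_{S\subseteq\{1,2,3\}}(-1)^{3-|S|}\,\phi\Big(\sum_{i\in S}a_i\Big)=a_1a_2a_3.
\]
The term with $S=\emptyset$ is zero. Reducing modulo $2$, we see that the seven pairs belonging to $\mu_j$ contribute a number congruent to $x_{j_1}x_{j_2}x_{j_3}$ to the age. Thus $\age(x)\equiv f(x\bmod 2)\pmod 2$, and
\[
H(-1)=2^N\gap(f).
\]
This proves \eqref{root} for $p=2$.

Now suppose that $p$ is odd. Let $A=\F_2^N\times\F_2^m\times\F_2\times\Z/p$, with elements $(u,y,z,c)$, where we represent $c$ by an integer with $0\le c<p$. Keep the notation $G$ and $\sigma$ from the proof of Theorem \ref{equiv}. Our list consists of
\begin{itemize}
\item the pairs of the $10m$ forms counted by $G$, and the pair of $\sigma$;
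\item $p$ copies of $c/p$;
\item the pair of $(\sigma+z)/2+c/p$, and $p-1$ copies of the pair of $\sigma/2+c/p$.
\end{itemize}
It is admissible. Since $p$ is odd, $\beta/2+c/p$ vanishes in $\R/\Z$ only when both $\beta\in\F_2$ and $c$ are zero. Hence
\[
\age\equiv G+[\sigma]+c+[(\sigma+z,c)\ne(0,0)]-[(\sigma,c)\ne(0,0)]\pmod p.
\]
This is $G+[\sigma]+c$ if $c\ne0$, and $G+[\sigma+z]$ if $c=0$. Using $\omega+\dots+\omega^{p-1}=-1$, we obtain
\[
\sum_{c=0}^{p-1}\omega^{\age(u,y,z,c)}=\omega^{G(u,y,z)}\big(\omega^{[\sigma+z]}-\omega^{[\sigma]}\big).
\]
The last factor is $0$ if $z=0$, and is $(-1)^\sigma(\omega-1)$ if $z=1$. By \eqref{key},
\[
H(\omega)=\gap(f)\,(\omega-1)\,\omega^{3m}(1-\omega^4)^m.
\]
Since $\omega^4\ne1$, this proves \eqref{root} for odd $p$.

We now assemble the simplex. Put $k=D/p$ and $r=k/s$, which is an integer. On the group $A\times\Z/r$, take $k$ copies of the list just constructed, and $k$ copies of the homomorphism $(a,b)\mapsto b/r$. This list is admissible, the group is annihilated by $2D$, and the age of $(a,b)$ is $k\age(a)+sb$ for $0\le b<r$. Lemma \ref{simplex} gives a lattice simplex $Q\subset\R^d$, with $d=O(m)$ and vertex coordinates in $\{0,\dots,2D\}$, such that
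\[
h^*_Q(t)=H(t^k)\,\frac{1-t^k}{1-t^s}.
\]

Let $P\subset\R^{d+1}$ be the pyramid with base $Q\times\{0\}$ and apex $(0,\dots,0,1/D)$. It has the first property. For an integer $j$ with $0\le j\le n/D$, the slice of $nP$ at height $j$ is $(n-jD)Q\times\{j\}$. Therefore
\[
\Ehr_P(t)=\frac{\Ehr_Q(t)}{1-t^D}
=\frac{H(t^k)}{\Phi(t^k)\,(1-t^s)\,(1-t)^{d+1}},
\]
where $\Phi(t)=1+t+\dots+t^{p-1}$.

If $\gap(f)\ne0$, let $\zeta$ be a primitive $D$th root of unity. Then $\zeta^k$ is a primitive $p$th root of unity, so $\Phi(\zeta^k)=0$, while $H(\zeta^k)\ne0$ by \eqref{root}. Thus $\zeta$ is a pole, and the minimum period is $D$.

If $\gap(f)=0$, then $\Phi$ divides $H$ by \eqref{root}, so every pole is an $s$th root of unity. At each $s$th root of unity we have $t^k=1$, and so $H(t^k)/\Phi(t^k)=|A|/p\ne0$. Thus all $s$th roots of unity are poles, and the minimum period is $s$.
\end{proof}

\begin{thm}\label{complete}
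The three problems of Theorem \ref{member} are $\CP$-complete. For every fixed $D\ge2$, deciding whether period collapse occurs, and deciding whether $i_P$ is a polynomial, remain $\CP$-complete for simplices of denominator $D$ with a single non-integral vertex. Under the Exponential Time Hypothesis, none of these problems can be solved in time $2^{o(d)}$ times a polynomial in the size of the input.
\end{thm}

\begin{proof}
For completeness, combine Theorem \ref{member} and Lemma \ref{cubic} with Theorem \ref{equiv}, or with the case $s=1$ of Theorem \ref{period}.

For the last assertion, let $\psi$ be a 3-CNF formula with $M$ clauses, and let $b$ be a new variable. The function $b\wedge\neg\psi$ has a NAND circuit with $O(M)$ gates, and it is balanced if and only if $\psi$ is unsatisfiable. Our reductions turn this circuit into simplices of dimension $O(M)$. So an algorithm as described would decide satisfiability in time $2^{o(M)}$. By the sparsification lemma \cite{ipz}, this contradicts the Exponential Time Hypothesis.
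\end{proof}

One case is not covered by these completeness results. For general polytopes given by inequalities, deciding period collapse is $\CP$-hard by Theorem \ref{period}. Our proof of the upper bound for this problem uses the denominator, however, and we do not know whether that version lies in $\CP$.

\begin{exm}
$f=u_1$, written as the monomial $u_1u_1u_1$, with $D=2$ and $s=1$.
\end{exm}

Here $\gap(f)=0$ and $A=\Z/4$. The seven partial sums are $x$ three times, $2x$ three times, and $3x$ once. So $H(t)=1+t^4+2t^7$, and indeed $H(-1)=0$. The pyramid of height $1/2$ over the corresponding $13$-dimensional simplex has a polynomial Ehrhart function.

\begin{exm}
$P$ is the pyramid of height $1/2$ over a simplex $Q$ obtained from Lemma \ref{simplex} with $e=2$.
\end{exm}

In this case period collapse is easy to recognize. The admissible list identifies $A$ with a binary code all of whose words have even weight, and the age of a word is half its weight. Modulo $2$, the age is therefore a quadratic form on $A$. Period collapse occurs exactly when the Gauss sum $h^*_Q(-1)$ of this form vanishes. This happens if and only if the form is not identically zero on the radical of its associated bilinear form, which linear algebra decides in polynomial time. This explains the use of $\Z/4$ in the proof of Theorem \ref{period}. By contrast, Theorem \ref{equiv} shows that Ehrhart equivalence is $\CP$-complete already for $e=2$.

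\end{document}
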